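# Price Competition with Substitute Goods: Market Concentration and Welfare Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** When sellers with limited supply compete in prices, pure equilibria rarely exist and prices fluctuate. With one good, welfare is known to approach the optimum as sellers become small. We prove this for any number of goods and all gross substitutes valuations. Sellers may carry many products and have independent private costs and supplies, and demand may be uncertain. If every good has Herfindahl index at most $h$, then every Bayes–Nash equilibrium loses at most an $\tilde O(\sqrt h)$ fraction of the optimal gains from trade. This is tight up to logarithmic factors.

We then turn to dynamics in markets where no seller holds more than a $c$ fraction of any good. Single-product sellers with no swap regret lose an $O(\sqrt c)$ fraction of the welfare, which is also tight. Multi-product sellers who discount their best responses by a factor $1-\delta$ lose an $O(c/\delta)$ fraction in every time-step, after logarithmically many rounds for fixed $\delta$.

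Finally, we show that the equilibrium guarantees do not extend to submodular valuations. With three goods and arbitrarily small sellers, a mixed Nash equilibrium can lose a constant fraction of the welfare.

## 1. Introduction

Sellers with limited supply seldom settle on stable prices. They undercut each other until one of them prefers to sell less at a high price, and then the process starts again. This has been understood since Edgeworth [10], and it raises a basic question: is such a market nevertheless efficient when no seller is large?

For a single good the answer is yes, both in mixed equilibrium [1, 26] and along best-response cycles. The latter result is due to Babaioff, Paes Leme and Sivan [4]. They also showed that with heterogeneous goods, best responses can lose nearly all the welfare, even for a $k$-additive buyer. They asked which valuations admit good guarantees, whether sellers who must learn the demand can match informed sellers, and what changes when sellers have costs. This paper addresses these three questions.

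We use their model. Each seller posts a price for every unit he holds, and a buyer, who may represent many consumers, purchases a bundle of maximum utility. We assume that the goods are *gross substitutes*. This class contains homogeneous goods with decreasing marginal values, $k$-additive valuations, and any population of unit-demand consumers. Markets of roughly this form include:

- *display advertising*, where publishers sell several kinds of impressions and advertisers substitute between them;
- *air travel*, where carriers have a fixed number of seats in each cabin and time slot;
- *pay-as-bid procurement*, where suppliers with private costs quote prices for several grades of a commodity.

**Our results and techniques for equilibria.** We measure market power by the Herfindahl index $h$: the sum of squared market shares, maximized over goods. Our main result (Theorem 3.1) is that every Bayes–Nash equilibrium attains a $1-\tilde O(\sqrt h)$ fraction of the optimal welfare. The number of goods and the range of values enter only through logarithms. We assume neither symmetry nor exogenous noise. The rate $\sqrt h$ cannot be improved.

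The main difficulty is that a multi-product seller who cuts one price may lose sales of his other products. We therefore analyze a fictitious entrant who holds a small share of every good. Using the equilibrium strategies, we find deterministic prices at which every positively priced good is slightly short with high probability. Any real seller can sell his whole stock at these prices. It follows that the welfare loss is essentially at most the buyer's gain from the entrant. This gain is small because the real sellers could imitate the entrant.

Submodularity is not enough for this result. For submodular valuations a constant loss persists however small the sellers are (Theorem 6.1).

**Our results for price dynamics.** Here we return to zero costs and a fixed valuation. Let $n_g$ be the supply of good $g$, let $\ell_g$ be its largest holding, and put
$$c=\max_g \frac{\ell_g}{n_g},\qquad \kappa=\max_g\frac{n_g}{n_g-\ell_g+1}.$$
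For one good, [4] bounds the ratio of optimal to achieved welfare by $1+\ln\kappa$ for informed sellers, and by $\kappa$ for myopic sellers who are uncertain about demand.

We show that single-product sellers with no swap regret achieve the ratio $\frac{e}{e-1}(1+\ln\kappa)$ for every gross substitutes valuation, without knowing the valuation. When $\kappa\le2$ they attain a $(1-\sqrt{\kappa-1})^2$ fraction of the optimum, and the square root is necessary (Theorems 4.1 and 4.6).

We also obtain a guarantee for every time-step. If multi-product sellers discount their best responses by a factor $1-\delta$, then welfare quickly reaches a $1-3c/\delta$ fraction of the optimum and stays there (Theorem 5.1). With exact best responses the ratio is unbounded, even for small $c$.

**Relation to other equilibrium concepts.** Smoothness arguments [25] apply to all outcomes with no external regret. Such outcomes can sustain high prices even in Bertrand's game [19, 22, 23]. We instead use the independence of the sellers' strategies in Section 3, and deviations that depend on a seller's own price in Section 4. Both sections bound expected welfare. Section 5 uses the Eventual Welfare Guarantee of [4], which concerns each time-step.

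**Related work.** Babaioff, Nisan and Paes Leme [3] introduced the combinatorial pricing game. For single-item sellers they proved that utilities are the same in all pure equilibria when the valuation is submodular, and in all mixed equilibria when it is gross substitutes. They left open the efficiency of mixed equilibria under uncertain demand. Lev et al. [18] gave logarithmic bounds for multi-item sellers, for pure equilibria when these exist.

Limit theorems for one good were proved by Allen and Hellwig [1], Vives [26] and Börgers [7]. Pay-as-bid auctions of identical units are studied in the worst case in [16] and in large markets in [13, 24]. For heterogeneous goods, Feldman et al. [11] prove asymptotic efficiency of uniform-price auctions, and Cole and Tao [9] prove it for the Walrasian mechanism. Both use exogenous noise to make truthful bidding nearly optimal. That approach is unavailable here, since a seller who posts his cost earns nothing. We know of no earlier bound that tends to full efficiency for mixed equilibria of multi-product price competition with general gross substitutes demand.

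Several of our ingredients are standard. Concentration of demand at fixed prices is used by Hsu et al. [14]. Integrating a revenue bound over a uniform price appears in [5]. Arguments about the highest price in the support appear in [3, 4, 15].

## 2. Preliminaries

**Goods and offers.** There are $m$ goods. A bundle is a vector $x\in\mathbb Z_+^m$, and $|x|=\sum_gx_g$. We write $\mathbf e_g$ for the unit vector of good $g$, with the conventions $\mathbf e_0=0$ and $q_0=0$ for any price vector $q$. A valuation $v$ is monotone, satisfies $v(0)=0$, and has a *cap* $k$ such that $v(x)=v(x\wedge k)$.

An *offer* $j$ is one unit of a good $g(j)$ at a price $p_j\in[0,\infty]$. The price $\infty$ means that the unit is withheld. For a finite set $P$ of offers, let
$$U(P)=\max_{S\subseteq P}\ \big[v(x(S))-p(S)\big],$$
where $x(S)$ is the bundle in $S$ and $p(S)$ is its total price. A maximizer is an *optimal purchase*. The buyer makes an optimal purchase, breaking ties arbitrarily. For $q\in\mathbb R^m_+$ let $u(q)=\max_x [v(x)-q\cdot x]$. A maximizing bundle is *demanded* at $q$.

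**Gross substitutes.** A valuation is *gross substitutes* [17, 20] if the following holds. Whenever $S$ is an optimal purchase and some prices are raised, possibly to $\infty$, some new optimal purchase contains every offer of $S$ whose price did not change. We assume this everywhere except in Section 6, and we use these known properties [2, 12, 20, 21].

**Fact 2.1.** *Let $v$ be gross substitutes.*

(a) *If $x_g>y_g$, then there is $f$, with $f=0$ or $x_f<y_f$, such that*
$$v(x)+v(y)\le v(x-\mathbf e_g+\mathbf e_f)+v(y+\mathbf e_g-\mathbf e_f).$$
*The same exchange property holds for the utility of sets of offers.*

(b) *A bundle is demanded at $q$ if adding, removing or swapping a single unit does not increase its utility.*

(c) *The marginal values of $v$ are nonincreasing in every coordinate, $U$ is a submodular set function, and $u(q)+u(q')\ge u(q\wedge q')+u(q\vee q')$.*

(d) *Every point in the convex hull of the bundles demanded at $q$ is a convex combination of demanded bundles obtained by rounding its coordinates up or down.*

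(e) *The aggregate $\max\{\sum_bv_b(x_b):\sum_bx_b=x\}$ of gross substitutes valuations is gross substitutes.*

**Pricing game with full information.** Seller $i$ holds a bundle $k_i$ and has no costs. The total supply is $n=\sum_ik_i$, with every $n_g\ge1$, and $N=|n|$. The valuation is fixed and has cap $n$, so the optimal welfare is $\mathrm{OPT}=v(n)$.

**Pricing game with private information.** Seller $i$ has capacity $k_i$. His type assigns a cost $\mathrm{cost}_j\in[0,\infty]$ to each of his units. The cost is incurred only on sale, and a unit of infinite cost must be withheld. The valuation $v$ aggregates a known valuation $v_0$ and private valuations $v_1,v_2,\dots$ of finitely many consumers, where $v_b$ has cap $k_b$. All types are independent and finitely supported.

Each seller sees only his own type, and sellers randomize independently. Welfare is value minus cost, and $\mathrm{OPT}>0$ is the expected maximum welfare.

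In both games, $W$ denotes expected welfare, $\Pi$ the sellers' total expected profit, and $P$ the posted offers. Thus $W=\mathbb E\,U(P)+\Pi\ge\Pi$. We let $H$ be the largest possible value of a single unit.

**Concentration.** We measure shares relative to competitive volume. Fix prices $p^*\ge0$ and a vector $n$ that clear the market in expectation. That is, each type of each trader can choose a possibly random bundle that is optimal for him at $p^*$, so that expected demand and expected supply both equal $n$. Such a pair exists: use the construction in Lemma 3.2 with $\sigma=0$ and offers priced at cost, and give any surplus of a free good to $v_0$.

We assume every $n_g>0$. The *Herfindahl index* is
$$h=\max_g\sum_a\Big(\frac{k_{ag}}{n_g}\Big)^2,$$
where $a$ ranges over the sellers and the consumers with private valuations. The known demand $v_0$ may be of any size. With full information we take $p^*=0$ and let $n$ be the total supply, so that $h\le c$.

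**Equilibria and discretization.** A seller's *regret* is the supremum of his gain from changing his strategy. A strategy profile is an *$\varepsilon$-equilibrium* if the regrets sum to at most $\varepsilon$. A joint distribution of prices is an *$\varepsilon$-correlated equilibrium* if the same holds for deviations that map a seller's own price vector to another one. The following lemma is folklore (see [8]).

**Lemma 2.2.** *Suppose some optimal purchase gives a seller profit $\pi$. If he multiplies each of his margins (price minus cost) by $1-\eta$, where $0<\eta<1$, then every optimal purchase gives him at least $(1-\eta)\pi$.*

*Proof.* Let $S$ be the old purchase and $S'$ a new one, and let $\pi'$ be the sum of his old margins in $S'$. The change raises the utility of $S$ by $\eta\pi$ and that of $S'$ by $\eta\pi'$. Since $S$ was optimal before and $S'$ is optimal after, $\pi'\ge\pi$. ∎

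Letting $\eta\to0$, *we may break ties in favor of the deviating seller* whenever we bound a regret from below. We do so without further comment.

Rounding the discounted prices to multiples of $\eta^2$ costs an additional $O(\eta)$ in a fixed market, by the same comparison. So equilibria on fine price grids, which always exist, are $\varepsilon$-equilibria with $\varepsilon\to0$. The same holds for correlated equilibria.

## 3. Pricing Game with Private Information

We first bound the welfare of every equilibrium, and then show that the dependence on $h$ is tight.

### 3.1 Bounding the welfare loss

Let $M$ be the total number of units in all capacities and caps, including the cap of $v_0$. Put
$$\Lambda=\frac{HM}{\mathrm{OPT}}\ge1,\qquad L=1+\ln(M^2\Lambda).$$

**Theorem 3.1.** *If all valuations are gross substitutes, then every $\varepsilon$-equilibrium satisfies*
$$W\ \ge\ \big(1-7\sqrt h\,L^{3/2}\big)\,\mathrm{OPT}-\varepsilon .$$

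Fix an $\varepsilon$-equilibrium and let $\sigma=\sqrt{hL}$. Sellers can withhold everything, so $W\ge\Pi\ge-\varepsilon$. We may therefore assume $7\sigma L<1$. The definition of $h$ and the inequality $\sum_ik_{ig}^2\ge n_g$ give
$$k_{ig}\le\sigma n_g\ \text{ for every seller } i,\qquad 1/M\le h\le\sigma. \tag{1}$$
For a price vector $r$, let $Z(r)$ consist of $\lfloor3\sigma n_g\rfloor$ offers of each good $g$ at price $r_g$. We call these the *entrant's* offers.

The proof uses three lemmas. The first finds prices at which the entrant almost always sells a substantial quantity.

**Lemma 3.2.** *There are a deterministic $q\in[0,H]^m$ and an event $\mathcal E$ of probability at least $1-1/(M\Lambda)$, possibly depending on auxiliary coins, with the following property. On $\mathcal E$ we have $U(P\cup Z(q))\ge u(q)$, and some optimal purchase from $P\cup Z(q)$ takes at least $\sigma n_g$ of the entrant's units of every good with $q_g>0$.*

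*Proof.* Let $u_b(r)=\max_{x\le k_b}[v_b(x)-r\cdot x]$. Let $q$ minimize, over $r\ge0$, the convex and coercive function
$$\Phi(r)=\sum_{b\ge0}\mathbb E\,u_b(r)+\mathbb E\sum_{j\in P}(r_{g(j)}-p_j)_++2\sigma\, n\cdot r .$$
Some subgradient of $\Phi$ at $q$ is nonnegative and vanishes wherever $q_g>0$.

We realize this subgradient by independent random choices. The subgradients of $u_b$ are the negatives of convex combinations of demanded bundles. So each consumer $b$, given her type, can draw a bundle $d_b\le k_b$ demanded at $q$ with the required mean. By Fact 2.1(d), each coordinate of $d_0$ can be confined to an interval of length $1$.

The $g$-th coordinate of a subgradient of the middle term lies between the expected numbers of offers of $g$ priced below $q_g$ and priced at most $q_g$. Mark every offer priced below $q_g$. Mark those priced exactly $q_g$ independently, with the probability that gives the required mean. Let $Q_g$ count the marked offers of $g$, and let $d=\sum_bd_b$. Then
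$$\mathbb E[d_g-Q_g]\le2\sigma n_g,\quad\text{with equality if }q_g>0.$$
In particular $q_g\le H$, since otherwise $d_g=0$.

The variable $d_g-Q_g$ is a sum of independent terms, one for each trader. Their squared ranges sum to at most $hn_g^2+1\le2hn_g^2$. By Hoeffding's inequality, it differs from its mean by more than $\sigma n_g$ with probability at most $2e^{-L}$. Let $\mathcal E$ be the event that this happens for no good. Its complement has probability at most $2me^{-L}\le1/(M\Lambda)$.

On $\mathcal E$ we have $d_g-Q_g\le3\sigma n_g$ for all $g$, and $d_g-Q_g\ge\sigma n_g$ when $q_g>0$. Buy all marked offers, and $(d_g-Q_g)_+$ units of each good from the entrant. The resulting bundle is $d$ plus some units of goods with $q_g=0$, so it is demanded at $q$. This purchase has utility
$$u(q)+\sum_{j\in P}(q_{g(j)}-p_j)_+ .$$
No purchase does better, because any set $S$ with bundle $x$ has utility $v(x)-q\cdot x+\sum_{j\in S}(q_{g(j)}-p_j)$. ∎

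A real seller can take the entrant's place. This lets him earn a price-taker's profit on all his products at once.

**Lemma 3.3.** $\ \Pi+\varepsilon\ \ge\ \mathbb E\big[\mathbf 1_{\mathcal E}\sum_j(q_{g(j)}-\mathrm{cost}_j)_+\big]$, *where $j$ ranges over all units of all sellers.*

*Proof.* Let seller $i$ deviate by posting $q_g$ for each unit of good $g$ that costs less than $q_g$, and withholding the rest. His profit is never negative.

On $\mathcal E$, by (1), we can identify his new offers with entrant's offers that belong to the purchase of Lemma 3.2. Delete the entrant's other offers and the old offers of $i$. What remains is exactly the market after the deviation. By gross substitutes, some optimal purchase contains all his new offers. Take expectations and sum over $i$. ∎

Next we show that an entrant who charges the competitive prices is worth little to the buyer.

**Lemma 3.4.** $\ \mathbb E\,[U(P\cup Z(p^*))-U(P)]\ \le\ 3\sigma\big(\mathrm{OPT}+(\Pi+\varepsilon)\ln\Lambda\big).$

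*Proof.* For $t\ge0$, let $z(t)$ be the bundle bought from the entrant in an optimal purchase from $P\cup Z(p^*+t\mathbf 1)$. The buyer's utility is piecewise linear in $t$, has slope $-|z(t)|$ almost everywhere, and equals $U(P)$ for $t\ge H$. So the left side of the lemma equals $\int_0^H\mathbb E|z(t)|\,dt$.

Let seller $i$ deviate by posting $p^*_g+t$ for each unit of good $g$ that costs at most $p_g^*$, and withholding the rest. To evaluate this deviation, draw his type afresh, independently of $P$ and $v$. Let $y_i$ be the bundle he then offers.

Identify these offers with offers of the entrant, using purchased ones first, and delete offers as in Lemma 3.3. He then sells at least
$$\min(y_{ig},z_g(t))\ \ge\ \frac{y_{ig}\,z_g(t)}{3\sigma n_g}$$
units of each good $g$, where the inequality holds because both numbers are at most $3\sigma n_g$. Each sale has margin at least $t$.

Now $y_i$ is independent of $z(t)$, and $\sum_i\mathbb E\,y_{ig}\ge n_g$ by the definition of $n$. Summing over sellers gives
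$$\Pi+\varepsilon\ \ge\ \frac{t\,\mathbb E|z(t)|}{3\sigma}.$$
Use this bound for $H/\Lambda\le t\le H$. For $t<H/\Lambda=\mathrm{OPT}/M$, use $|z(t)|\le3\sigma M$. Integrating proves the lemma. ∎

*Proof of Theorem 3.1.* We may assume $\Pi+\varepsilon\le\mathrm{OPT}$, since otherwise $W+\varepsilon\ge\mathrm{OPT}$. Let
$$Y=u(q)+\sum_j(q_{g(j)}-\mathrm{cost}_j)_+ .$$
Then $Y$ bounds the welfare of every allocation, so $\mathbb E\,Y\ge\mathrm{OPT}$. Also $0\le Y\le HM$. By (1), the complement of $\mathcal E$ contributes at most $H/\Lambda=\mathrm{OPT}/M\le\sigma\,\mathrm{OPT}$ to $\mathbb E\,Y$. Lemmas 3.2 and 3.3 now give
$$\mathbb E\,Y\le\sigma\,\mathrm{OPT}+\mathbb E\,U(P\cup Z(q))+\Pi+\varepsilon. \tag{2}$$
Comparing the entrant's two price vectors,
$$U(P\cup Z(q))\le U(P\cup Z(p^*))+3\sigma\,n\cdot(p^*-q)_+. \tag{3}$$
Let $d^*$ be the random bundle demanded at $p^*$ in the definition of $n$, so that $\mathbb E\,d^*=n$. By Fact 2.1(c) and $u\ge0$,
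$$u(q)\ \ge\ u(q\wedge p^*)-u(p^*)\ \ge\ d^*\cdot(p^*-q)_+ .$$
Hence $n\cdot(p^*-q)_+\le\mathbb E\,Y$. Combining this with (2), (3) and Lemma 3.4,
$$(1-3\sigma)\,\mathbb E\,Y\le W+\varepsilon+(4\sigma+3\sigma\ln\Lambda)\,\mathrm{OPT}.$$
Therefore $W+\varepsilon\ge(1-7\sigma-3\sigma\ln\Lambda)\,\mathrm{OPT}\ge(1-7\sigma L)\,\mathrm{OPT}$. ∎

With full information we have $M=2N$, $H\le\mathrm{OPT}$ and $h\le c$, which gives the first corollary below. For the second, replicating a market $r$ times divides $h$ by $r$, multiplies $M$ by $r$, and does not increase $\Lambda$.

**Corollary 3.5.** *If no seller holds more than a $c$ fraction of any good, then every mixed Nash equilibrium of the full information game loses at most an $O(\sqrt c\,\log^{3/2}(2N))$ fraction of the optimal welfare.*

**Corollary 3.6.** *Fix a market with private information and take $r$ independent copies of every trader. As $r\to\infty$, every Bayes–Nash equilibrium loses an $O(r^{-1/2}\log^{3/2}r)$ fraction of the optimal gains from trade.*

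### 3.2 Lower bound on the welfare loss

**Proposition 3.7.** *There are full information games with one good, arbitrarily small $h$ and $L=O(\log(1/h))$, in which every $\varepsilon$-equilibrium has $W\le(1-\sqrt h/18)\,\mathrm{OPT}+\varepsilon$.*

*Proof.* Let $d\ge4$ be even and $N=d^2$. One seller holds $2d$ units and every other seller holds one, so $4/d^2\le h\le5/d^2$. The first $N-d$ marginal values are $4$ and the last $d$ are $1$.

The large seller can secure $4d$ by posting $4$. If more than $N-d/2$ units are sold, then all sold units are priced at most $1$, and more than $3d/2$ of them are his. Such a price vector earns him at most $3d/2+4\cdot d/2=7d/2$ against any prices. He therefore uses one with probability at most $2\varepsilon/d$. The expected loss is at least $d/2-\varepsilon$, while $\mathrm{OPT}\le4d^2$ and $8\sqrt5<18$. ∎

## 4. Pricing Game with Learning Sellers

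In this section we use the payoffs of the full information game and assume that each seller carries one good, in any quantity. If sellers run no-swap-regret algorithms on a fine price grid, the empirical distribution of prices is eventually an $\varepsilon$-correlated equilibrium with small $\varepsilon$. Such algorithms need only observe their own revenue and know an upper bound on values [6].

### 4.1 Bounding the welfare of correlated equilibria

**Theorem 4.1.** *Suppose the valuation is gross substitutes and each seller carries one good. Then every correlated equilibrium satisfies*
$$W\ge\frac{1-1/e}{1+\ln\kappa}\,\mathrm{OPT},\qquad\text{and, if }\kappa\le2,\qquad W\ge\big(1-\sqrt{\kappa-1}\big)^2\,\mathrm{OPT}.$$
*In an $\varepsilon$-correlated equilibrium with $\varepsilon\le H$, both bounds hold with $W$ replaced by $W+\varepsilon+2NH(\varepsilon/H)^{1/(N+1)}$.*

We will show that competition imposes a ceiling on the price of every good. The ceiling is built from the following prices.

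**Lemma 4.2.** *Let $\mathbf 1\le y\le n$ and $q_g=v(y)-v(y-\mathbf e_g)$.*

(a) *The bundle $y$ is demanded at $q$. In particular $q\cdot y\le\mathrm{OPT}$.*

(b) *Suppose every unit of every good $g$ is priced at most $(1-\delta)(q_g+t)$, where $0<\delta<1$ and $t\ge0$. Let $x$ be the bundle of an optimal purchase and $R$ the total price of the unsold units. Then*
$$\mathrm{OPT}-v(x)\ \le\ R\ \le\ \frac{1-\delta}{\delta}\,\big(q\cdot(n-y)+Nt\big).$$

*Proof.* (a) We use Fact 2.1(b). Removing a unit leaves the utility unchanged, and adding one cannot raise it because marginal values are nonincreasing. For a swap, apply Fact 2.1(a) to $y-\mathbf e_g+\mathbf e_f$ and $y-\mathbf e_f$ at coordinate $f$. Both possible exchanges yield the pair $y$, $y-\mathbf e_g$. Hence $v(y-\mathbf e_g+\mathbf e_f)-v(y)\le q_f-q_g$.

(b) The buyer could buy everything, so $\mathrm{OPT}-v(x)\le R$. By (a), $q\cdot(y-x)\le v(y)-v(x)\le R$. Thus
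$$R\le(1-\delta)\big(q\cdot(n-x)+Nt\big)\le(1-\delta)\big(q\cdot(n-y)+R+Nt\big).\qquad∎$$

**Thresholds.** The *threshold* $\lambda_g(P)\in[0,H]$ is the increase in $U(P)$ when a free unit of $g$ is added. An added offer at price $r$ raises $U$ by $(\lambda_g-r)_+$.

Let $S$ be an optimal purchase with bundle $x$. For $j\in S$, and for a dummy offer $j=0$ with $g(0)=0$ and $p_0=0$, define
$$\Delta(j,g)=v(x-\mathbf e_{g(j)}+\mathbf e_g)-v(x)+p_j .$$
This is the gain from replacing $j$ by a free unit of $g$. We claim that
$$\lambda_g=\max_j\Delta(j,g). \tag{4}$$
Indeed, take an optimal purchase $S'$ that contains the free unit, and exchange that unit into $S$ using Fact 2.1(a). The set obtained from $S'$ lies in $P$ and is no better than $S$. So the set obtained from $S$ is at least as good as $S'$.

By (4), sold units of $g$ are priced at most $\lambda_g$. By (4) and the optimality of $S$, unsold units are priced at least $\lambda_g$. Also $\lambda_g\ge v(x+\mathbf e_g)-v(x)$.

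For the rest of this subsection let $y_g=n_g-\ell_g+1$, let $q$ be as in Lemma 4.2, and let
$$T=\max_g\,(\lambda_g(P)-q_g)_+ .$$
For a seller $i$ of good $g$, let $s_i$ be the number of units he sells. Let $w_i(s)$ be the buyer's utility when his offers are replaced by $s$ free units. By Fact 2.1(c), $w_i$ is concave.

The key step is that whenever $T>0$, some seller could sell one more unit without displacing any of his own.

**Lemma 4.3.** *If $T>0$, then there are a good $g$ with $\lambda_g=q_g+T$ and a seller $i$ with an unsold unit of $g$ such that $w_i(s_i+1)-w_i(s_i)\ge q_g+T$.*

*Proof.* By (4), choose $j$ and a good $g$ with $\Delta(j,g)-q_g=T$. For this $j$, take $g=g(j)$ if that good attains $T$. We first show that we may assume $x_g<y_g$.

Suppose $x_g\ge y_g$, and let $x'=x-\mathbf e_{g(j)}+\mathbf e_g$. Apply Fact 2.1(a) to $x'$ and $y-\mathbf e_g$ at coordinate $g$. We obtain $f\ne g$, with $f=0$ or $x'_f<y_f$, such that
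$$\Delta(j,f)-\Delta(j,g)\ \ge\ v(y-\mathbf e_g)-v(y-\mathbf e_f)=q_f-q_g .$$
So $\Delta(j,f)-q_f\ge T$. Since $S$ is optimal, $\Delta(j,0)\le0$, and hence $f\ne0$. Thus $f$ also attains $T$, and our choice of $g$ implies $f\ne g(j)$. It follows that $x_f=x'_f<y_f$, and we replace $g$ by $f$.

Now at least $\ell_g$ units of $g$ are unsold. The owner of $j$, if there is one, holds at most $\ell_g-1$ of them. So some seller $i$ who does not own $j$ has an unsold unit of $g$. The part of $S$ bought from the other sellers attains $w_i(s_i)$. Removing $j$ from it shows that $w_i(s_i+1)\ge w_i(s_i)+\Delta(j,g)$. ∎

**Lemma 4.4.** *In an $\varepsilon$-correlated equilibrium with $\varepsilon\le H$, we have $\mathbb E\,T\le2H(\varepsilon/H)^{1/(N+1)}$. In particular, in a correlated equilibrium, almost surely no unit of any good $g$ is sold above $q_g$.*

*Proof.* Fix $t>0$. Consider the deviation in which a seller $i$ of good $g$ caps all his prices at $q_g+t$.

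The buyer takes his $s$ cheapest units, where $s$ maximizes $w_i(s)$ minus the sum of his $s$ lowest prices. This objective is concave, and the cap only raises its increments. So he still sells at least $s_i$ units. Each of these was priced at most $q_g+T$, so he loses at most $(T-t)_+$ on each.

If $T>t$, the seller of Lemma 4.3 sells an additional unit. Its old price was at least $\lambda_g=q_g+T$, so its new price is $q_g+t\ge t$. Summing over sellers,
$$t\Pr[T>t]-N\,\mathbb E(T-t)_+\le\varepsilon .$$
Let $I(t)=\mathbb E(T-t)_+$. Since $I'(t)=-\Pr[T>t]$ almost everywhere, the inequality says that $t^N(I(t)+\varepsilon/N)$ is nondecreasing. As $I(H)=0$, we get $I(t)\le\varepsilon(H/t)^N$ for $0<t\le H$.

Finally, $\mathbb E\,T\le t+I(t)$. Take $t=H(\varepsilon/H)^{1/(N+1)}$, or let $t\to0$ if $\varepsilon=0$. ∎

*Proof of Theorem 4.1.* By Lemma 4.2(a), $q\cdot n\le\kappa\,\mathrm{OPT}$ and $q\cdot(n-y)\le(\kappa-1)\mathrm{OPT}$.

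*First bound.* Let $F_g(r)$ be the increase in $U(P)$ when $n_g$ offers of good $g$ are added at price $r$, and let $z_g(r)$ be the number of them bought. Then $F_g'=-z_g$ almost everywhere, and $F_g(q_g)\le n_gT$ by submodularity.

As in Lemma 3.4, a seller $i$ of $g$ who posts $r$ for all his units sells at least $\min(k_{ig},z_g(r))\ge k_{ig}z_g(r)/n_g$ of them. So $r\,\mathbb E\,z_g(r)$ is at most the total profit plus regret of the sellers of $g$.

Put $\theta=1/(e\kappa)$. Integrating over $[\theta q_g,q_g]$ and summing over goods,
$$\sum_g\mathbb E\,F_g(\theta q_g)\le(\Pi+\varepsilon)(1+\ln\kappa)+N\,\mathbb E\,T .$$
If the offers at prices $\theta q$ are added for all goods together, the buyer can obtain $\mathrm{OPT}-\theta\,q\cdot n\ge(1-1/e)\mathrm{OPT}$. By submodularity, her utility is then at most $U(P)+\sum_gF_g(\theta q_g)$. Hence
$$(1-1/e)\,\mathrm{OPT}\le(W+\varepsilon)(1+\ln\kappa)+N\,\mathbb E\,T .$$

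*Second bound.* Fix $\delta\in(0,1)$ and let $p'_j=(1-\delta)\min(p_j,q_{g(j)})$. Let $S'$ be an optimal purchase when all sellers use $p'$. If only seller $i$ does so, then by gross substitutes he still sells his units in $S'$. Summing over sellers and using Lemma 4.2(b) with $t=0$,
$$\Pi+\varepsilon\ \ge\ \mathbb E\,p'(S')\ \ge\ \mathbb E\sum_jp'_j-\frac{1-\delta}{\delta}(\kappa-1)\,\mathrm{OPT}.$$
By the properties of thresholds and Fact 2.1(c),
$$\sum_j\min(p_j,q_{g(j)})+NT\ \ge\ \sum_j\min(p_j,\lambda_{g(j)})=p(S)+\lambda\cdot(n-x)\ \ge\ p(S)+\mathrm{OPT}-v(x).$$
The right side has expectation $\Pi+\mathrm{OPT}-W$. Substituting, and using $\Pi\le W$,
$$W+\varepsilon+N\,\mathbb E\,T\ \ge\ (1-\delta)\Big(1-\frac{\kappa-1}{\delta}\Big)\mathrm{OPT}.$$
Let $\delta\to\sqrt{\kappa-1}$. Lemma 4.4 completes the proof of both bounds. ∎

Since $\kappa-1\le c/(1-c)$, we obtain the following.

**Corollary 4.5.** *With single-product sellers, every correlated equilibrium loses at most a $2\sqrt{c/(1-c)}$ fraction of the optimal welfare. If every seller holds one unit, then every correlated equilibrium is efficient.*

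### 4.2 Lower bound for correlated equilibria

The logarithm in Theorem 4.1 is already needed for a monopolist [3]. The square root is needed as well, although the loss in [4] for one good is only $O(c)$. We prove this in Appendix A.

**Theorem 4.6.** *For arbitrarily small $c$, there is a market with two goods, single-product sellers and a $k$-additive buyer that has a correlated equilibrium with $W\le(1-\sqrt c/36)\,\mathrm{OPT}$.*

## 5. Eventual Welfare Guarantee for Heterogeneous Goods

We now allow multi-product sellers in the full information game. As in [4], sellers update their prices one at a time, and a *round* is a minimal interval in which every seller moves. Write $P_{-i}$ for the offers of the sellers other than $i$.

A move of seller $i$ is *$\delta$-cautious* if he prices every unit of every good $g$ at most $(1-\delta)\lambda_g(P_{-i})$. That is, he stays a $\delta$ fraction below the highest price at which he could sell a unit of $g$.

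Caution costs at most a $\delta$ fraction of the best-response revenue. To see this, take any price vector and lower each price above $\lambda_g(P_{-i})$ to that threshold. By submodularity, these offers were unsold and still add nothing to $U$, so the old purchase remains optimal. Now multiply all prices by $1-\delta$ and apply Lemma 2.2.

**Theorem 5.1.** *Suppose the valuation is gross substitutes and no seller holds more than a $c$ fraction of any good. Let $0<\delta<1$. From any initial prices, and under any sequence of $\delta$-cautious moves, the welfare is at least $(1-3c/\delta)\,\mathrm{OPT}$ in every time-step after $1+\lceil(2/\delta)\ln N\rceil$ rounds.*

We may assume $c<1/3$. Let $y=n-\ell$, and let $q$ be as in Lemma 4.2.

**Lemma 5.2.** *Let $t\ge0$. If $P$ contains at least $y_f$ offers of every good $f$ priced at most $q_f+t$, then $\lambda_g(P)\le q_g+t$ for every $g$.*

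*Proof.* Call these offers cheap. Add a free unit of $g$, and take an optimal purchase that contains it, with bundle $x$. It suffices to remove the free unit at a loss of at most $q_g+t$.

If $x_g\le y_g$, some cheap offer of $g$ is unused and can replace it. Otherwise, Fact 2.1(a) and Lemma 4.2(a) give $f$, with $f=0$ or $x_f<y_f$, such that
$$v(x-\mathbf e_g+\mathbf e_f)\ \ge\ v(x)+v(y)-v(y+\mathbf e_g-\mathbf e_f)\ \ge\ v(x)-q_g+q_f .$$
Replace the free unit by an unused cheap offer of $f$, or by nothing if $f=0$. ∎

*Proof of Theorem 5.1.* Let $t_r=(1-\delta)^{r-1}H$. We claim that from the end of round $r$ onwards, every price of good $g$ is at most $(1-\delta)(q_g+t_r)$. This holds for $r=1$ because thresholds are at most $H$.

Suppose it holds for $r$. Then all prices are at most $q_g+t_{r+1}$. The rivals of any seller hold at least $y_g$ units of each good. So by Lemma 5.2, every later move posts prices at most $(1-\delta)(q_g+t_{r+1})$. Every seller moves during round $r+1$, which proves the claim.

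After the stated number of rounds, $Nt_r\le H/N\le c\,\mathrm{OPT}$. Also $q\cdot(n-y)\le\frac{c}{1-c}\,q\cdot y\le2c\,\mathrm{OPT}$. Lemma 4.2(b) bounds the loss by $3c\,\mathrm{OPT}/\delta$. ∎

The next example, adapted from [4], shows that small shares do not suffice when best responses are exact.

**Example 5.3.** There are $d$ premium units of value $V+1$, each with its own seller. There are $2d^2$ basic units of value $1$. A large seller holds $2d$ of them and the rest have separate sellers, so $c=1/d$. The buyer is $(N-d)$-additive: she values a bundle by its $N-d$ best units.

A unit's *markup* is its price, less $V$ if it is premium. When markups lie in $(0,1]$, the buyer rejects the $d$ highest. In ties she rejects the large seller first and premium sellers next. Prices lie on a fine grid of spacing $\eta$.

Suppose all markups equal $p\in(1/2+\eta,1]$. The large seller's best response is $p-\eta$, after which no premium unit is sold. Rejected small sellers then move to $p-\eta$ one by one, until all have done so. Once undercutting earns the large seller less than $d$, he returns to $1$ and the others follow. Thus the welfare is $2d^2$ infinitely often, while $\mathrm{OPT}\ge dV$ is arbitrarily large.

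## 6. Submodular Valuations

With a submodular valuation and single-unit sellers, every pure equilibrium is efficient [3]. We show that mixed equilibria need not even approach efficiency.

**Theorem 6.1.** *For every sufficiently large odd $s$, there is a full information game with a monotone submodular valuation, three goods and $s$ single-unit sellers of each good that has a mixed Nash equilibrium with $W\le\frac{21}{22}\,\mathrm{OPT}$.*

Here $h=c=1/s$ and $\kappa=1$. So neither Theorem 3.1 nor the second bound of Theorem 4.1 extends to submodular valuations. This also gives a negative answer to the question raised in [3] of whether uniqueness of utilities for submodular valuations extends to mixed equilibria.

The proof is in Appendix B. The buyer purchases either all of the first good or all of the second. Her choice is decided by a majority among the random prices of the third good, so aggregate demand stays random in an arbitrarily large market.

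## 7. Conclusion and Open Problems

We have shown that for gross substitutes, low concentration makes price competition nearly efficient, both in equilibrium and under two natural kinds of dynamics.

We do not know whether the logarithmic factors in Theorem 3.1 are needed. Theorem 4.1 assumes single-product sellers, and its error term decays very slowly with the regret. It would be interesting to extend it to multi-product sellers and to find learning rules that converge quickly.

Our model allocates purchases efficiently among consumers, and leaves open what happens when they shop one after another. The question in [4] about forward-looking sellers also remains open.

## Appendix A. Proof of Theorem 4.6

**The market.** Fix an integer $V\ge2$. There are $4V(V+1)$ premium units of value $V+1$, each with its own seller. There are $8V^3$ basic units of value $1$. A large seller holds $2V$ of them and the rest have separate sellers. Thus $c=1/(4V^2)$.

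The buyer is $(N-V)$-additive and accepts units of zero utility. Define markups as in Example 5.3. When all markups lie in $(0,1]$, she rejects the $V$ highest. A unit with markup above $1$ is never sold.

**The distribution.** Let $F$ be the distribution on $[1/2,1]$ with tail $G(t)=1/t-1$. Its density is $1/t^2\le4$.

- *State I* has probability $2/3$. Draw $\alpha\sim F$. The large seller posts $1$, and everyone else uses markup $\alpha$.
- *State II* has probability $1/3$. Let $\alpha<\beta$ be two independent draws from $F$, sorted. A uniformly random set of $V$ premium sellers uses markup $\beta$, and everyone else uses $\alpha$.

The densities of the two states are $\frac23\alpha^{-2}$ and $\frac23\alpha^{-2}\beta^{-2}$. For a small seller told to use markup $t$, we divide all conditional weights by $\frac23t^{-2}$.

**Small basic sellers.** Such a seller always sells, so lowering his price does not help. State I has weight $1$ and state II has weight $G(t)$. A price $t'\in[t,1]$ earns at most $t'(1+G(t'))=1$, and obeying earns exactly $1$.

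**The large seller.** Sort his prices and pair the $j$-th with the $(V+j)$-th, which we call $p$. If he sells more than $V$ units, then a rival's unit is unsold. So the second unit of a pair sells only if $p\le\mu$, where $\mu$ is the highest markup of his rivals. The pair therefore earns at most $\min(p,1)+p\Pr[\mu\ge p]$.

If he is told to post $1$, then $\mu\sim F$. The bound is at most $1$, which is what obeying earns per pair.

If he is told to post $t<1$, obeying earns $2t\ge1$ per pair, and $\mu$ has tail $G(p)/G(t)$ on $[t,1]$. For $p\in[t,1]$ the bound equals $p+(1-p)t/(1-t)$. This is $2t$ at $p=t$, and it is nonincreasing because $t\ge1/2$. For $p<t$ or $p>1$ the bound is also at most $2t$.

**Premium sellers.** Let $\theta=1/(4(V+1))$ be the probability of belonging to the random set. A premium seller told to use $t$ is in one of three cases: state I, with weight $1$; state II with $\alpha=t$, with weight $(1-\theta)G(t)$; or state II with $\beta=t$, in which he does not sell.

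A markup $t'\in[t,1]$ earns at most
$$(V+t')\big(1+(1-\theta)G(t')\big)=(V+t')\Big(\theta+\frac{1-\theta}{t'}\Big),$$
with equality at $t'=t$. The derivative is $\theta-(1-\theta)V/t'^2<0$, so raising the markup does not help.

A markup $t'<t$ loses at least $t-t'$ in the first two cases. In the third case it sells only if $\alpha\ge t'$, which has weight at most $4\theta(t-t')$. The gain is therefore at most $4\theta(V+1)(t-t')=t-t'$.

**Welfare.** The distribution is thus a correlated equilibrium. In state II, $V$ premium units are rejected in place of $V$ basic units, which loses $V^2$. Since $\mathrm{OPT}\le24V^3$, the expected loss is at least $\mathrm{OPT}/(72V)=\sqrt c\,\mathrm{OPT}/36$. ∎

## Appendix B. Proof of Theorem 6.1

**The market.** Let $r=s-1$ and $\varphi(x)=(1-x/r)_+$. Let $a=\Pr[\mathrm{Bin}(r,1/2)>r/2]$ and $b=1-a$. Then $a<1/2<b$, and both tend to $1/2$. For quantities $0\le x,y,z\le s$ of goods $X,Y,Z$, define
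$$D(x,y,z)=\frac{4(s-x)(s-y)}{s}+(s-z)\big(a+b\varphi(y)\big)+\frac{bs}{2}\varphi(x),$$
and let $v=D(0,0,0)-D$. Each term of $D$ is a product of nonnegative, nonincreasing, convex functions of distinct coordinates. So $v$ is monotone and submodular on units. The buyer chooses an inclusion-maximal optimal purchase.

**The strategies.** Sellers of $X$ and $Y$ post $4$. Each seller of $Z$ independently posts $a$ or $1$ with equal probability. Let $k$ be the number who post $a$.

**The buyer's choice.** The buyer minimizes $D$ plus her payment. Given $y$, each unit of $Z$ is worth $a+b\varphi(y)\in[a,1]$. After optimizing over $Z$ and dropping a constant, she minimizes
$$C(x,y)=\frac{4xy}{s}+b\Big(\frac s2\varphi(x)+(s-k)\varphi(y)\Big).$$
Lowering a coordinate from $s$ to $r$ never increases $C$, and leaves it unchanged if the other coordinate is $0$.

On $[0,r]^2$ the function $C$ is bilinear. We have $C(r,0)=b(s-k)$ and $C(0,r)=bs/2$, while $C(0,0)$ is their sum and $C(r,r)=4r^2/s$. So she buys $(s,0,s)$ if $k>s/2$, and $(0,s,k)$ if $k<s/2$.

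The second case has probability $1/2$ and loses $D(0,s,k)\ge s/2$. Since $\mathrm{OPT}\le11s/2$, the expected loss is at least $\mathrm{OPT}/22$. It remains to check the incentives.

**Sellers of $X$ and $Y$.** Each earns $2$. A seller who posts more than $4$ could only supply the $s$-th unit of his good, which is worth at most $4$. A price of at most $2$ cannot help either. So consider the price $4-\eta$ with $0<\eta<2$.

A seller of $X$ sells only if $\min_{x\ge1}C-\eta\le\min C$. Suppose $k<s/2$. The constrained minimum is attained at a corner of $[1,r]\times[0,r]$. At $(1,0)$ and $(r,r)$, the value exceeds $\min C$ by $\Omega(s)$. At $(1,r)$ the excess is at least $4r/s-1>2$. At $(r,0)$ it is $b|k-s/2|$. For a seller of $Y$ and $k>s/2$, the same estimates hold at $(0,1)$, $(r,r)$, $(r,1)$ and $(0,r)$.

So the discount wins a new sale only if $b|k-s/2|\le\eta$. This requires $\eta\ge1/4$ and $|k-s/2|\le4$. Such a deviation earns at most $\frac{15}{4}\big(\frac12+O(s^{-1/2})\big)$, which is less than $2$ for large $s$.

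**Sellers of $Z$.** Let $k'\sim\mathrm{Bin}(r,1/2)$ count the other sellers who post $a$. The price $a$ always sells, and the price $1$ sells exactly when $k'>r/2$. Both earn $a$. Prices below $a$ or above $1$ earn less.

For a price $p\in(a,1)$, the term $b(s-k)\varphi(y)$ in $C$ becomes
$$b(r-k')\varphi(y)+\min\big(p-a,\,b\varphi(y)\big).$$
On $[0,r]^2$ the new objective is linear in $x$ and concave in $y$, so it is at least its bilinear interpolation from the corners. The corners $(0,0)$ and $(r,r)$ are strictly worse than the other two. Hence only $(r,0)$ and $(0,r)$ can be optimal.

He does not sell at $(0,r)$. So he sells only if $b(r-k')+p-a\le bs/2$, that is,
$$k'\ \ge\ \frac r2+\frac{p-a}{b}-\frac12 .$$
If $p>a+b/2$, this requires $k'>r/2$, and he earns at most $a$. Otherwise it requires $k'\ge r/2$, which has probability $b$. He then earns at most $(a+b/2)b$, which tends to $3/8$ and is less than $a$ for large $s$. ∎
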